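\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\PG}{\mathrm{PG}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum weight words in the codes of generalised polygons\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the code spanned by the lines of a finite thick generalised $2m$-gon of order $(s,t)$. We prove a structure theorem for its words of weight at most $s+1$, with no hypothesis on the field or on the order. It implies that the minimum weight is $s+1$ over every field whenever $s<2(1+t+\dots+t^{m-1})$, which includes the case $s\le t$ and all octagons. For hexagons and octagons with $s<t$, and for all the known families of quadrangles, hexagons and octagons, we prove that over every field the minimum weight words are exactly the nonzero multiples of lines.
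\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a finite thick generalised $2m$-gon of order $(s,t)$, with $m\ge2$. Thus its incidence graph has diameter $2m$ and girth $4m$, every line has $s+1\ge3$ points, and every point is on $t+1\ge3$ lines. By theorems of Feit--Higman and Higman, $m\le4$, and if $m=4$ then $s\ne t$ and $s\le t^2$ (see \cite{VM}). We write $\delta$ for distance in the incidence graph. Points at distance $2m$ are \emph{opposite}.

Let $\F$ be a field of characteristic $p\ge0$. The code $\C$ is the $\F$-span of the indicator functions $\one_L$ of the lines. Call a nonzero word of $\C$ \emph{exceptional} if it has weight at most $s+1$ and is not a multiple of any $\one_L$. So there are no exceptional words precisely when the minimum weight is $s+1$ and is attained only by multiples of lines.

\subsection*{Previous results}
Bagchi and Sastry \cite{BS} proved that there are no exceptional words if $\Gamma$ is \emph{regular}, meaning that any two opposite points lie in a subpolygon of order $(1,t)$. Lavrauw and Van de Voorde \cite{LV} treated embedded quadrangles and translation quadrangles in their defining characteristic.

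The best general result is due to Petit and Van de Voorde \cite{PV}. They assume that
\[
s\le t\qquad\text{and}\qquad 1-s+\dots+(-s)^k\ne0\text{ in }\F\quad(1\le k\le m-1).
\]
They prove that the minimum weight is then $s+1$ and that minimum weight words are supported on distance traces. For quadrangles with $s<t$ they deduce that these words are multiples of lines.

Their method is to study sets of $s+1$ points with no common opposite point. Busch and Van Maldeghem \cite{BV1,BV2} have classified such sets in many buildings, including the Moufang hexagons. Sets other than lines do occur, so that classification alone does not determine the minimum weight words.

\subsection*{New results}
Put
\[
\theta=1+t+\dots+t^{m-1},\qquad \Delta=s^{m-1}+s^{m-2}t+\dots+t^{m-1}.
\]
A \emph{tangent} to a point set is a line meeting it exactly once. For opposite points $u,y$ of a hexagon, the \emph{trace} $u^y$ is the set of points at distance $2$ from $u$ and $4$ from $y$.

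\begin{theorem}\label{main}
Let $\Gamma$ and $\F$ be arbitrary, and let $c$ be an exceptional word with support $S$. Then $p>0$ and one of the following holds.
\begin{enumerate}[(I)]
\item $S$ has no tangents, $c\in\C^\perp$, $p\mid\Delta$, and $2\theta\le|S|\le s+1$.
\item $p\mid s$, $p\mid t$, $t\le s$, the set $S$ consists of $s+1$ pairwise non-collinear points, and $c$ is constant on $S$.

If $s=t$, then $m=3$ and $S$ is a trace $u^y$ meeting every other trace $u^z$ in one point. If $m=2$, then $t$ is a proper divisor of $s$, and each point outside $S$ is collinear with $1$ or $t+1$ points of $S$.
\item $p=2$, $s$ is odd, $|S|=s+1$, and $c$ is constant on $S$.

If $m\ge3$, then $t<s$. If $m=2$, then the points of $S$ are pairwise non-collinear, and each point outside $S$ is collinear with $0$ or $2$ of them.
\end{enumerate}
\end{theorem}

The following is immediate.

\begin{corollary}\label{cor}
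The minimum weight of $\C$ is $s+1$ if $s<2\theta$ or $p\nmid\Delta$. In particular this holds over every field if $s\le t$ or $\Gamma$ is an octagon. Moreover, there are no exceptional words in each of the following cases:
\begin{enumerate}[(a)]
\item $p\nmid2\Delta$ (for example $p=0$), with $s,t$ arbitrary;
\item $m\ge3$ and $s<t$, with $\F$ arbitrary;
\item $m=3$, $s=t$ and $p\nmid s$;
\item $m=2$, $s\le t$, and either $p\ne2$ or $s$ is even.
\end{enumerate}
\end{corollary}

Theorem~\ref{main} contains the main theorem of \cite{PV}: under the hypotheses made there, only (II) with $m=3$ and $s=t$ survives. Our second theorem eliminates all three alternatives for the known polygons.

\begin{theorem}\label{known}
Over every field, the minimum weight of $\C$ is $s+1$ and the minimum weight words are the nonzero multiples of lines, if $\Gamma$ is any of the following:
\begin{enumerate}[(1)]
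\item a Moufang (that is, classical or dual classical) quadrangle, hexagon or octagon;
\item a quadrangle with $t=s^2$, or with $s\le t$ and $s$ even;
\item a quadrangle of order $(q-1,q+1)$ or $(q+1,q-1)$ with $q$ odd;
\item a quadrangle with a line of regular points, such as the dual of a translation quadrangle;
\item a flock quadrangle of order $(q^2,q)$;
\item one of the hyperoval quadrangles $T_2^*(\Omega)$ and $P(f)$ of order $(q-1,q+1)$, $q$ even (see Section~\ref{hyper}), or the dual of one of these.
\end{enumerate}
\end{theorem}

To my knowledge this list contains every known finite thick generalised quadrangle, hexagon and octagon; compare \cite{Pa,PT,TT,VM}. I do not know whether (I), (II) or (III) can occur in a polygon outside the list.

\section{Projecting a codeword onto a line}

A path without backtracking of length at most $2m$ is a shortest path, and it is the only one if its length is less than $2m$. We use the following consequences without comment.

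Each point has a unique nearest point on each line, its \emph{projection}. If $x$ and $v$ are distinct non-opposite points, the first line on the shortest path from $v$ to $x$ is the line \emph{from $v$ towards $x$}. On every other line $N$ through $v$, the point $x$ projects to $v$, and $\delta(x,N)=\delta(x,v)+1$. If $x$ is opposite $v$, then $\delta(x,N)=2m-1$ for all lines $N$ through $v$.

Fix a word $c=\sum_La(L)\one_L$ with support $S$, and put $\sigma=\sum_La(L)$. For a point $v$ on a line $M$, the \emph{fibre} $\Phi(M,v)$ is the set of points of $S$ that project to $v$ on $M$.

Define integers $[k]=1-s+\dots+(-s)^{k-1}$ for $k\ge1$, and $[k]=0$ for $k\le0$. For a point $e$ and even $j$, or a line $e$ and odd $j$, put
\[
R_j(e)=\sum_x\Big[1+\frac{j-\delta(x,e)}2\Big]c(x).
\]
Only points within distance $j$ of $e$ contribute, and those at distance exactly $j$ have coefficient $1$.

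The integer-valued function $w_v(x)=[m-\delta(x,v)/2]$ was introduced in \cite{PV}. It has sum $1$ on every line, because $[k]+s[k-1]=1$ for $k\ge1$. Hence
\begin{equation}\label{e1}
R_{2m-2}(v)=\sigma\qquad\text{for every point }v.
\end{equation}
Let $v\in M$. Points of $S$ outside $\Phi(M,v)$ have the same coefficient in $R_{2m-2}(v)$ and in $R_{2m-3}(M)$. Subtracting gives
\begin{equation}\label{e2}
\sum_{x\in\Phi(M,v)}(-s)^{m-1-\delta(x,v)/2}\,c(x)=\sigma-R_{2m-3}(M)=:b(M).
\end{equation}
The right side does not depend on $v$. Call $M$ \emph{full} if all its $s+1$ fibres are nonempty. If $M$ is not full, then $b(M)=0$.

All of this holds for words of any weight. From now until the end of Section~\ref{proofmain}, assume $0<|S|\le s+1$. Then the fibres of a full line are singletons. The next lemma adapts the pigeonhole argument of \cite[Lemma 2]{PV}.

\begin{lemma}\label{walk}
Let $M$ be a line that is not full, and let $j$ be odd with $-1\le j\le2m-3$. Suppose that $|S|\le s$, or that two points of $S$ lie within distance $j+2$ of $M$. Then $R_j(M)=\sigma$.
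\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=2m-3$ the claim is $b(M)=0$.

Let $j\le2m-5$. Choose $v\in M$ with empty fibre, and a line $N\ne M$ through $v$. A point $x\in S$ with $\delta(x,M)\le2m-3$ lies in $\Phi(N,v)$ and has $\delta(x,N)=\delta(x,M)+2$. The other points of $S$ are at distance $2m-1$ from $N$. Thus $R_{j+2}(N)=R_j(M)$.

If $|S|\le s$, then $N$ is not full. Otherwise the two given points share a fibre of $N$ and lie within distance $j+4$ of $N$. In both cases $R_{j+2}(N)=\sigma$ by induction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Supports without tangents}

Suppose $S$ has no tangents. Let $x\in S$ and let $M$ be a line through $x$. Any other line through $x$ contains a second point of $\Phi(M,x)$, so $M$ is not full. Lemma~\ref{walk} with $j=-1$ and $j=1$ gives $\sigma=0$ and $\sum_{y\in M}c(y)=0$. Hence $c\in\C^\perp$.

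For $0\le k\le m-1$, consider the points at distance $2k$ from $x$ that project to $x$ on $M$. By induction on $k$, the sum of $c$ over them is $(-t)^kc(x)$, and at least $t^k$ of them lie in $S$. So \eqref{e2} reads $(-1)^{m-1}\Delta\,c(x)=0$, and $|\Phi(M,x)|\ge\theta$. Since $M$ contains two points of $S$, we get $|S|\ge2\theta$. This is (I).

From now on suppose that $S$ has a tangent $L$, at a point $x$. If $|S|\le s$, then Lemma~\ref{walk} gives $0=R_{-1}(L)=\sigma=R_1(L)=c(x)$, which is false. So $|S|=s+1$.

\subsection{The case $\sigma=0$}\label{zero}

We prove that (III) holds. Lemma~\ref{walk} gives:
\begin{itemize}
\item[$(\dagger)$] If a line has a unique nearest point in $S$, at distance $j$, and another point of $S$ is at distance $j+2$, then the line is full.
\end{itemize}
We also have:
\begin{itemize}
\item[$(\ddagger)$] If $j\le2m-5$, no line has one point of $S$ at distance $j$ and all the others at distance $j+2$.
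\end{itemize}
Indeed, such a line is full by $(\dagger)$. Let $y\in S$ be at distance $j+2$, with projection $v$, and let $N$ be the line from $v$ towards $y$. Then $\delta(y,N)=j$. The other $s\ge2$ points all lie in $\Phi(N,v)$, and the nearest of them is at distance $j+2$ from $N$. This contradicts $(\dagger)$.

Call a line \emph{private} for a point of $S$ if it is at distance $2m-3$ from that point and $2m-1$ from the rest of $S$.

\medskip\noindent\emph{Step 1: $x$ has a private line.}
For $j=1,3,\dots,2m-3$ we find a line at distance $j$ from $x$ and at least $j+2$ from the rest of $S$. For $j=1$ take $L$.

Let $M$ be such a line for some $j\le2m-5$, and consider the $s$ points of $M$ other than the projection of $x$. If none has empty fibre, their fibres are singletons which exhaust $S\setminus\{x\}$. So by $(\ddagger)$, one of these points $v$ has a fibre that is either empty or a single point $y$ with $\delta(y,M)\ge j+4$. Since $t\ge2$, there is a line through $v$ other than $M$ and the line towards $y$. This line works for $j+2$.

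\medskip\noindent\emph{Step 2: the field.}
Let $M$ be private for $x$. Then $b(M)=-c(x)\ne0$, so $M$ is full. Now \eqref{e2} gives $-s\,c(x)=-c(x)$, and $c(y)=-c(x)$ for all $y\in S\setminus\{x\}$.

If $v$ is the projection of such a $y$ on $M$, then the line from $v$ towards $y$ is private for $y$. So the same argument shows that $c(y)+c(z)=0$ for all distinct $y,z\in S$. Since $|S|\ge3$, it follows that $p=2$, that $s$ is odd, and that $c$ is constant on $S$.

Suppose $m=2$. Every point of $S$ lies on a full tangent, so it is collinear with no other point of $S$. Hence every line meeting $S$ is private, and therefore full. So a point outside $S$ that is collinear with one point of $S$ is collinear with exactly two.

\medskip\noindent\emph{Step 3: if $m\ge3$ then $t<s$.}
Suppose $s\le t$. Since $s=1$ in $\F$, \eqref{e2} shows that a line with an empty fibre has no singleton fibre.

Let $M$ be private for $x$, and let the shortest path from $x$ to $M$ end with $w',M',w,M$. Thus $\delta(x,w')=2m-6$. As $M$ is full, all points of $S\setminus\{x\}$ are opposite $w$. So they are at distance $2m-1$ from $M'$, and $\Phi(M',w)=\emptyset$.

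Suppose $\Phi(M',v)\ne\emptyset$ for some $v\ne w'$. A line $N\ne M'$ through $v$ that leads towards no point of this fibre would be private for $x$ but not full. So $|\Phi(M',v)|\ge t\ge s$. This forces $\Phi(M',w')=\{x\}$, which is impossible. Therefore $\delta(y,w')=2m-2$ for all $y\in S\setminus\{x\}$.

Suppose that, for some such $y$, the line $N$ from $w'$ towards $y$ has $x\in\Phi(N,w')$. This is automatic if $m=3$, since then $w'=x$. By $(\dagger)$, $N$ is full. So all of $S\setminus\{x\}$ is at distance $2m-3$ from $N$, contradicting $(\ddagger)$.

Hence $m=4$, and all of $S\setminus\{x\}$ is at distance $5$ from the line $K=xw'$, and so at distance $4$ or $6$ from $x$. Since $\Phi(K,w')=\emptyset$, the fibre $\Phi(K,x)$ contains a point $y\ne x$, and $\delta(x,y)=4$. The line $N\ne K$ from $x$ towards $y$ is full by $(\dagger)$. So $N$ leads from $x$ towards every $z\in S\setminus\{x\}$. Each such $z$ then projects to $x$ on $K$, whence $\delta(z,x)=4$ and $\delta(z,N)=3$. This contradicts $(\ddagger)$, and (III) is proved.

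\subsection{The case $\sigma\ne0$}

Scale $c$ so that $\sigma=1$. Put $\rho=1+st+\dots+(st)^{m-2}$. There are $(t+1)(1+st\rho)$ lines, and $(t+1)\rho$ of them lie within distance $2m-3$ of a given point. As $st\ge s+1$, some line $M$ is at distance $2m-1$ from all of $S$. Then $b(M)=1$, so $M$ is full and \eqref{e2} gives $c=\one_S$.

For a point or line $e$, let $d(e)$ be its distance to $S$. Call $e$ \emph{tied} if it has at least two nearest points in $S$. By \eqref{e1}, $d(v)\le2m-2$ for every point $v$. By Lemma~\ref{walk} with $j=d(M)-2$, every tied line $M$ is full.

\begin{lemma}\label{tie}
\begin{enumerate}[(i)]
\item A tied point $v$ has exactly $t+1$ nearest points in $S$, one in the direction of each line through $v$. No line through $v$ is full.
\item If $M$ is a tied line with $d(M)\le2m-3$, then all points of $S$ are at distance $d(M)$ from $M$.
\end{enumerate}
\end{lemma}

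\begin{proof}
(i) Let $v$ have $k\ge2$ nearest points, of which $k_N$ lie in the direction of the line $N$. If $k-k_N\ge2$, then $N$ is not full, hence not tied, and this forces $k_N=1$.

If some $k_N\ge2$, this observation gives $k_{N'}=1$ for the $t\ge2$ other lines $N'$, and then $k_N=1$, a contradiction. So all $k_N\le1$. If $k_N=0$, the observation again gives a contradiction. Thus all $k_N=1$, and $k-k_N=t\ge2$ shows that $N$ is not full.

(ii) Suppose $v\in M$ is not the projection of a point of $S$ nearest to $M$. Then $d(v)=d(M)+1$, and $v$ has two nearest points in the direction of $M$, contrary to (i). So $M$ has $s+1$ nearest points.
\end{proof}

By (ii), if two points of $S$ are collinear then $S$ is a line. As $c$ is exceptional, the points of $S$ are pairwise non-collinear. We prove that (II) holds.

\medskip\noindent\emph{Step 1: there is a tied point, and so $t\le s$.}
Choose a point $w$ with $\delta(w,y)\ge\delta(w,x)+4$ for all $y\in S\setminus\{x\}$, and with $i=\delta(w,x)$ maximal. (The point $w=x$ satisfies the inequality.) Let $N$ be a line through $w$ with $\delta(x,N)=i+1$. If some $y\in S$ has $\delta(y,N)=i+3$, then its projection on $N$ is tied.

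Otherwise all of $S\setminus\{x\}$ is at distance at least $i+5$ from $N$; in particular $i+5\le2m-1$. By maximality of $i$, each $v\in N\setminus\{w\}$ is at distance $i+4$ from some $y_v\in\Phi(N,v)$. These $s$ points $y_v$ exhaust $S\setminus\{x\}$. The line from $v$ towards $y_v$ is then at distance $i+3$ from $x$ and $y_v$, and farther from the rest of $S$. This contradicts Lemma~\ref{tie}(ii).

\medskip\noindent\emph{Step 2: $p\mid t$.}
Let $v$ be a tied point, with $d(v)=2k$. By Lemmas~\ref{walk} and~\ref{tie}, $R_{2i-1}(N)=1$ for all lines $N$ through $v$ and all $k\le i\le m-1$. Comparing coefficients, and using $v\notin S$, we get
\[
t+1=\sum_{N\ni v}R_{2i-1}(N)=R_{2i}(v)+tR_{2i-2}(v).
\]
That is, $R_{2i}(v)-1=-t\,(R_{2i-2}(v)-1)$. Since $R_{2k-2}(v)=0$ and $R_{2m-2}(v)=1$, we obtain $(-t)^{m-k}=0$ in $\F$.

\medskip\noindent\emph{Step 3: $p\mid s$.}
Suppose a line $N$ through $x$ is full. Choose $y\in S\setminus\{x\}$ with $\delta(x,y)=2k\ge4$ minimal, and let $v$ be its projection on $N$. Every $z\in S\setminus\{x,y\}$ has $\delta(z,v)=\delta(z,x)\ge2k$. So the midpoint $e$ of the shortest path $x,N,v,\dots,y$ is at distance $k$ from $x$ and $y$, and at least $k+2$ from every such $z$. This contradicts Lemma~\ref{tie}. (If $e$ is a line, then $3\le k\le m$, so $k\le2m-3$.)

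Hence $b(N)=0$ for all lines $N$ through $x$. Add the equations \eqref{e2} for these lines, with $v=x$. The point $x$ is counted $t+1$ times, and every other point $0$ or $t$ times. As $p\mid t$, we get $(-s)^{m-1}=0$ in $\F$.

\medskip
If $m=2$, Lemma~\ref{tie} shows that each point outside $S$ is collinear with $1$ or $t+1$ points of $S$. So the fibres $\Phi(L,v)$ with $v\ne x$ have size $0$ or $t$, and $t\mid s$.

\medskip\noindent\emph{Step 4: the case $s=t$.}
Here $m\le3$. Suppose first that the points of $S$ are pairwise opposite. Let $n(v)\ge1$ be the number of points of $S$ not opposite the point $v$. We claim that $n(v)\in\{1,s+1\}$.

This is clear if $v\in S$ or $v$ is tied. In any other case with $n(v)\ge2$, we have $m=3$, $d(v)=2$, and $\delta(v,y)=4$ for some $y\in S$. The line from $v$ towards $y$ then misses $S$ and is tied at distance $3$. So $n(v)=s+1$ by Lemma~\ref{tie}(ii).

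The integer-valued function $g=\sum_{y\in S}w_y-1$ has sum $0$ on every line, and $g(v)\equiv n(v)-1\equiv0\pmod s$. So $g/s$ is integer-valued and defines a word of $\C^\perp$. Its value on $S$ is $([m]-1)/s=-[m-1]$. Its inner product with $c$ is therefore $-(s+1)[m-1]=-1$ in $\F$, a contradiction.

So $m=3$, and two points of $S$ are at distance $4$. Their common neighbour $u$ is tied, so $S$ consists of one point on each line through $u$. Every point $z$ opposite $u$ has $d(z)=4$, so $|u^z\cap S|\in\{1,s+1\}$ by Lemma~\ref{tie}(i). The value $s+1$ occurs: take $z$ opposite $u$ in an ordinary hexagon through two points of $S$. This proves (II), and completes the proof of Theorem~\ref{main}.\qed

\medskip
Below, the \emph{type} of an exceptional word is the alternative that this proof assigns to it. In particular, \emph{words of type (III) have $\sigma=0$}, and so their supports meet every ovoid in an even number of points. (An \emph{ovoid} of a quadrangle is a set meeting each line exactly once.)

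\section{Proof of Theorem~\ref{known}}

In a quadrangle, $X^\perp$ denotes the set of points collinear with or equal to every point of $X$. A \emph{dual grid} consists of two disjoint sets $X,Y$, its \emph{sides}, each of $t+1$ pairwise non-collinear points, with $Y\subseteq X^\perp$. Every line meets both sides once or misses both, so $\one_X-\one_Y\in\C^\perp$.

\subsection{Families (1)--(3)}

For a quadrangle with $s\le t$, only type (III) is possible, and it requires $s$ odd. It is also impossible if any three pairwise non-collinear points have a common neighbour. This holds when $t=s^2$ by \cite[1.2.4]{PT}, which proves (2) and covers $Q(5,q)$. It also holds in $H(4,q^2)$, because the polar subspace of three points contains a projective line, and every projective line meets the Hermitian variety.

Next let $\Gamma=Q(4,q)$ with $q$ odd, and let $x\in S$, where $S$ supports a word of type (III). The elliptic hyperplane sections through $x$ are ovoids, so each contains a further point of $S$. Each contains $q^2$ of the $q^3$ points opposite $x$. By transitivity, each of the $q$ points of $S\setminus\{x\}$ lies in a fraction $1/q$ of these sections. So each section contains exactly one further point of $S$.

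However, three points of $S$ span a nondegenerate plane. On its polar line the quadratic form takes both nonzero square and nonsquare values, so the plane lies in an elliptic hyperplane. This is a contradiction.

The next lemma extends the use of subpolygons in \cite{BS}.

\begin{lemma}\label{average}
Suppose $\operatorname{Aut}\Gamma$ is transitive on ordered pairs of points at each distance. Suppose $\Gamma$ has a sub-$2m$-gon of order $(s',t)$, with $1\le s'<s$, whose code has minimum weight $s'+1$. Then $\C$ has no exceptional words.
\end{lemma}

\begin{proof}
Let $c\ne0$ have support $S$ with $|S|\le s+1$, and let $x\in S$. Among the images of the subpolygon that contain $x$, choose $\Gamma'$ uniformly at random. Every line through a point of $\Gamma'$ belongs to $\Gamma'$, so $c$ restricts to a nonzero word of the code of $\Gamma'$. A point at distance $2k$ from $x$ lies in $\Gamma'$ with probability $(s'/s)^k$. Therefore
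\[
s'\le\sum_{y\in S\setminus\{x\}}(s'/s)^{\delta(x,y)/2}.
\]
This forces $|S|=s+1$, with all points of $S$ collinear with $x$. As $x$ was arbitrary, $S$ is a line. The word $c-c(x)\one_S$ has weight at most $s$, so it is zero.
\end{proof}

For $s'=1$ the condition on the minimum weight is automatic, because $x\mapsto(-1)^{\delta(x,v)/2}$ is a nowhere zero dual word of the subpolygon. Subpolygons of order $(1,q)$ exist in $W(q)$, $H(3,q^2)$, the split Cayley hexagon $\mathsf H(q)$, the twisted triality hexagon of order $(q^3,q)$, and the Moufang octagon of order $(q^2,q)$; see \cite{BS,VM}.

The dual of $H(4,q^2)$ has order $(q^3,q^2)$. A nondegenerate hyperplane section gives it a subquadrangle of order $(q,q^2)$, whose code has minimum weight $q+1$ by Corollary~\ref{cor}. So Lemma~\ref{average} applies to it too.

The Moufang hexagons and octagons with $s<t$ are covered by Corollary~\ref{cor}(b). There remains the dual of $\mathsf H(q)$, where an exceptional word has type (II). If one existed, then by transitivity any two distinct traces $u^y,u^z$ would share at most one point, for every $u$. Ronan \cite{Ro} showed that a hexagon with this property has subhexagons of order $(1,t)$; see also \cite[\S1.9]{VM}. Lemma~\ref{average} then gives a contradiction. This proves (1).

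For (3), the order $(q-1,q+1)$ falls under (2). For the order $(q+1,q-1)$, type (I) would need $2q\le q+2$, and type (III) would need $q$ even. Type (II) needs $q-1\mid q+1$, so $q=3$. The only quadrangle of order $(4,2)$ is $H(3,4)$ \cite[5.3.2]{PT}, which is covered by (1).

\subsection{Regular points: family (4)}

A point $u$ of a quadrangle is \emph{regular} if, for every $x\notin u^\perp$, the \emph{hyperbolic line} $h=\{u,x\}^{\perp\perp}$ has $t+1$ points. Then $h$ and $h^\perp$ form a dual grid. There are $s^2$ such sets $h$, and they partition the points opposite $u$. Each point of $u^\perp\setminus\{u\}$ lies in $s$ of the sets $h^\perp$, and any two such points lie together in at most one.

\begin{lemma}\label{reg}
Let $u$ be a regular point and let $S$ support an exceptional word. Then $S\cap u^\perp=\emptyset$, and no hyperbolic line through $u$ meets $S$ in exactly one point.
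\end{lemma}

\begin{proof}
No set $h\cup h^\perp$ meets $S$ exactly once, so it suffices to prove the first claim. By Theorem~\ref{main}, $S$ cannot have both a tangent and two collinear points. Note also that $S$ has a tangent if $S\subseteq u^\perp$. Let $k=|S\cap u^\perp\setminus\{u\}|$.

Suppose $u\in S$. At least $s^2-ks$ of the sets $h^\perp$ miss $S$, and each corresponding $h$ contains a further point of $S$. So $1+k+s(s-k)\le s+1$, which forces $k=s$. Then $S$ has both a tangent and collinear points, a contradiction.

Suppose $u\notin S$ and $k\ge1$. At least $k(s-k+1)$ of the sets $h^\perp$ meet $S$ exactly once, and each corresponding $h$ meets $S$. So $k(s+2-k)\le s+1$, and $k\in\{1,s+1\}$.

If $k=1$, the point $z\in S\cap u^\perp$ is collinear with other points of $S$, while $uz$ is a tangent. If $k=s+1$, then $S$ has a tangent, so the type is (II) or (III). Neither type allows $u$ to be collinear with all of $S$.
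\end{proof}

Every point lies in $u^\perp$ for some point $u$ of a given line. So a quadrangle with a line of regular points has no exceptional words. In a translation quadrangle all lines through the base point are regular \cite[Chapter 8]{PT}, so its dual has a line of regular points. This proves (4).

\subsection{Flock quadrangles: family (5)}

A flock quadrangle has a distinguished regular point $u=(\infty)$. Let $c$ be exceptional with support $S$, so that $|S|\le q^2+1$, and fix $x\in S$. By Lemma~\ref{reg}, $S\cap u^\perp=\emptyset$.

\medskip\noindent\emph{The case $q$ even.}
Put $h=\{u,x\}^{\perp\perp}$ and $k=|S\cap h|\ge2$. We use Payne's subquadrangles (see \cite{CP}): there are $q+1$ subquadrangles of order $(q,q)$ containing $h$, and no point opposite $u$ outside $h$ lies in two of them. (In the group model on $\F_q^2\times\F_q\times\F_q^2$, with $x$ the identity, they come from the subgroups $\langle\varepsilon\rangle\times\F_q\times\langle\varepsilon\rangle$, for $\langle\varepsilon\rangle\in\PG(1,q)$.)

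Let $c'$ be the restriction of $c$ to one of them. It is a nonzero word of the code of that subquadrangle and vanishes on $u^\perp$. So it has $\sigma=0$ by \eqref{e1}, and it is not a multiple of a line. By Corollary~\ref{cor}(d), its support $S'$ has at least $q+2$ points.

We also have $|S'\setminus h|\ge q-1$. This is clear if no line through $x$ is tangent to $S'$. If $M$ is such a tangent, then $b(M)=-c(x)\ne0$ in the subquadrangle, so all $q+1$ fibres are nonempty. The points of $h$ project to $x$ or to $M\cap u^\perp$, and the other $q-1$ fibres give the claim. Hence
\[
|S|\ge k+(q+1)\max\{q-1,\ q+2-k\}\ge q^2+2,
\]
a contradiction.

\medskip\noindent\emph{The case $q$ odd.}
We use Knarr's model \cite{Kn}. In this paragraph and the rest of the subsection, $\perp$ is a symplectic polarity of $\PG(5,q)$. The model uses a point $u$ and certain totally isotropic planes $\pi_0,\dots,\pi_q$ that meet pairwise in $u$.
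\begin{itemize}
\item The points of $\Gamma$ are $u$, the lines of the planes $\pi_i$ not through $u$, and the points outside $u^\perp$.
\item The lines of $\Gamma$ are the planes $\pi_i$, and the totally isotropic planes $M\not\subseteq u^\perp$ that meet some $\pi_i$ in a line.
\end{itemize}
Incidence is containment. The hyperbolic lines through $u$ are the projective lines through $u$ not in $u^\perp$. Each meets $x^\perp$ in one point, so Lemma~\ref{reg} gives
\begin{equation}\label{half}
|S\cap x^\perp|\le|S|/2<q^2.
\end{equation}

Write $c=\sum_La(L)\one_L$, and define a function on the points of $\PG(5,q)$ by
\[
\hat c=\sum_Ma(M)\one_M+q\sum_ia(\pi_i)\one_{\pi_i}.
\]
It agrees with $c$ outside $u^\perp$, and $\hat c(u)=q\,c(u)=0$. For $y\in\pi_i\setminus\{u\}$, the value $\hat c(y)$ is the sum of $c(z)=0$ over the $q$ lines $z$ of $\pi_i$ through $y$ but not $u$. At the other points of $u^\perp$ it is plainly zero. So $\hat c$ has support $S$.

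For a projective line $\ell$ and a totally isotropic plane $\pi$ we have $\dim(\pi\cap\ell^\perp)=\dim(\pi\cap\ell)+1$, so $|\pi\cap\ell^\perp|-q|\pi\cap\ell|=1$. Therefore $\sum_{\ell^\perp}\hat c-q\sum_\ell\hat c$ does not depend on $\ell$. Taking $u\in\ell\subseteq\pi_0$ shows that it is zero. To reach a contradiction, we find $\ell$ with $\ell\cap S=\emptyset$ and $\ell^\perp\cap S=\{x\}$.

There are at least $q^4+q^3+q$ points in $x^\perp\setminus S$. Each of the at most $q^2$ points of $S\setminus\{x\}$ is perpendicular to at most $q^3+q^2+q+1$ of them. Since
\[
q^2(q^3+q^2+q+1)<(q+1)(q^4+q^3+q),
\]
some $r\in x^\perp\setminus S$ is perpendicular to at most $q$ points $y\in S\setminus\{x\}$.

The lines $\ell$ with $r\in\ell\subseteq x^\perp$ form a $\PG(3,q)$. For each such $y$, the condition $\ell\subseteq y^\perp$ defines a plane in it. At most $q$ planes cover at most $q^3+q+1$ points, so at least $q^2$ of the lines $\ell$ have $\ell^\perp\cap S=\{x\}$. By \eqref{half}, one of them misses $S$. This proves (5).

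\subsection{Hyperoval quadrangles: family (6)}\label{hyper}

Let $q\ge4$ be a power of $2$, and let
\[
\Omega=\{(1,\tau,f(\tau)):\tau\in\F_q\}\cup\{(0,1,0),(0,0,1)\}
\]
be a hyperoval of $\PG(2,q)$. Thus $f$ is a permutation, and for each $\tau_0$ the slopes $(f(\tau)+f(\tau_0))/(\tau+\tau_0)$ run through $\F_q^*$.

Both quadrangles have point set $\F_q^3$. The lines of $T_2^*(\Omega)$ are the affine lines with direction in $\Omega$. The quadrangle $P(f)$ is the dual of Payne's quadrangle of a hyperoval with two points removed \cite{Pa}. Its lines are
\begin{gather*}
A_{\tau,u}=\{(\tau,u,v):v\in\F_q\},\qquad B_{\tau,v}=\{(\tau,u,v):u\in\F_q\},\\
D_{\lambda,y,z}=\{(\tau,\,y+\lambda\tau,\,z+\lambda f(\tau)):\tau\in\F_q\}.
\end{gather*}

In these quadrangles and their duals, the parameters allow only type (III). So suppose $\one_S$ is a word of that type. Whether $\one_S\in\C$ depends only on the characteristic, so we may take $\F=\F_q$. We use four facts.

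\begin{enumerate}[(F1)]
\item A polynomial of degree at most $q-2$ sums to zero on every affine line. For degree $q-1$, the sum depends only on the direction of the line.

\item If the indicator of a set of $q$ points of $\F_q^n$ is a combination of affine lines, then the set is an affine line.

Otherwise the set has three non-collinear points $x,y,z$. Then $q-2$ hyperplanes missing $x$, one of them through both $y$ and $z$, cover all its other points. The product of their equations contradicts (F1).

\item $S$ meets each side of a dual grid in $0$ or $2$ points.

Indeed, $S$ meets the dual grid evenly and cannot meet both sides, and no three points of $S$ have a common neighbour.

\item Let $e_1,\dots,e_n$ be distinct points of $\Omega$, let $0\le j\le n-2$, and let $a:\F_q^3\to\F_q$. Suppose $\sum_xa(x)\xi(x)\eta(x)^j=0$ whenever the linear forms $\xi,\eta$ vanish at a common $e_i$. Then this holds for all linear forms $\xi,\eta$.

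To see this, put $\omega(\eta)=\sum_xa(x)\eta(x)^jx$, a vector of forms of degree $j$ in $\eta$. On the line $\eta(e_i)=0$ of the dual plane we have $\omega(\eta)\in\langle e_i\rangle$. So $\omega$ vanishes at the $n-1>j$ distinct points where this line meets the other such lines, and hence identically on the line. As there are $n>j$ lines, $\omega=0$.
\end{enumerate}

\noindent\emph{The quadrangle $T_2^*(\Omega)$.}
By (F2), $S$ is an affine line, with direction $d\notin\Omega$. Of the $q(q-1)/2$ lines external to $\Omega$, only $q/2$ contain $d$. An affine plane whose line at infinity misses $\Omega\cup\{d\}$ is an ovoid meeting $S$ once. This is a contradiction.

\medskip\noindent\emph{The dual of $T_2^*(\Omega)$.}
Now $S$ is a set of $q+2$ lines of $T_2^*(\Omega)$. Some function $a$ on $\F_q^3$ sums to $1$ on these lines and to $0$ on the other lines of $T_2^*(\Omega)$. Let $L\in S$ have direction $d$. Each of the $q+1$ affine planes through $L$ gives a dual grid, so by (F3) it contains exactly one further member of $S$ parallel to $L$. Hence all members of $S$ have direction $d$.

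Let $\xi,\eta$ be independent linear forms vanishing at $d$. Applying (F4) to $\Omega\setminus\{d\}$ gives $\sum_{L\in S}\xi(L)\eta(L)^j=0$ for $0\le j\le q-1$. So in each plane $\eta=\text{const}$, the values of $\xi$ on the members of $S$ sum to zero. But such a plane through a member of $S$ contains exactly two members, with different values of $\xi$. This is a contradiction.

\medskip\noindent\emph{The quadrangle $P(f)$.}
The maps $(\tau,u,v)\mapsto(\tau,u)$ and $(\tau,u,v)\mapsto(f(\tau),v)$ are injective on $S$. Summing over the fibres of either map sends the indicator of a line of $P(f)$ to zero or to the indicator of an affine line. By (F2), both images of $S$ are affine lines. This leaves two cases.

In the first case, $S=\{(\tau,y+\lambda\tau,z+\mu f(\tau)):\tau\in\F_q\}$ with $\lambda\ne\mu$. The function $u\tau^{q-2}+vf(\tau)^{q-2}$ sums to zero on every line of $P(f)$, but to $\lambda+\mu\ne0$ on $S$. This is a contradiction.

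In the second case, $S=\{(\tau_0,g(v),v):v\in\F_q\}$ for a permutation $g$. Let $a(\lambda,y,z)$ be the coefficient of $D_{\lambda,y,z}$ in an expression for $\one_S$. For each $\tau$ and each polynomial $G$ of degree at most $q-2$, (F1) gives
\[
\sum_{\lambda,y,z}a(\lambda,y,z)\,G\big(y+\lambda\tau,\ z+\lambda f(\tau)\big)=\sum_{(u,v):\,(\tau,u,v)\in S}G(u,v).
\]
The right side is zero for $\tau\ne\tau_0$. Apply (F4) to the $q-1$ points $(1,\tau,f(\tau))$ with $\tau\ne\tau_0$, and then put $\tau=\tau_0$. We get $\sum_vg(v)v^j=0$ for $0\le j\le q-3$.

So $g$ has degree $1$, and $S=\{(\tau_0,u_0+\kappa,v_0+\mu\kappa):\kappa\in\F_q\}$ with $\mu\ne0$. Choose $\tau\ne\tau_0$ with $f(\tau)+f(\tau_0)=\mu(\tau+\tau_0)$. Then $(\tau,u_0,v_0)$ is collinear with all $q>2$ points of $S$, contrary to (III).

\medskip\noindent\emph{The dual of $P(f)$.}
Now $S$ is a set of $q+2$ lines of $P(f)$, and some function $a(\tau,u,v)$ sums to $1$ on these and to $0$ on the other lines of $P(f)$. The surfaces $\tau=\text{const}$ and $u=y+\lambda\tau$ give dual grids. Their sides include the sets $\{A_{\tau,u}:(\tau,u)\in\ell\}$, for all affine lines $\ell$, and the sets $\{D_{\lambda,y,z}:z\in\F_q\}$.

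Suppose $S$ contains a line $A_{\tau,u}$. By (F3), $S=\{A_{\tau,u}:(\tau,u)\in H\}$ for a set $H$ meeting every affine line in $0$ or $2$ points. As $a$ sums to zero on all lines $D$, we have
\[
\sum_{\tau,u,v}a(\tau,u,v)(u+\lambda\tau)(v+\lambda f(\tau))^j=0\qquad(\lambda\in\F_q).
\]
For $0\le j\le q-2$ the left side has degree less than $q$ in $\lambda$, so its coefficient of $\lambda^j$ vanishes. The terms of that coefficient not involving $u$ sum to zero along the lines $B$. What remains is $\sum_{(\tau,u)\in H}uf(\tau)^j=0$.

It follows that $U(\tau)=\sum_{u:(\tau,u)\in H}u$ is constant. But $U$ is nonzero at the $(q+2)/2<q$ values of $\tau$ that occur in $H$, and zero at the others. So $S$ contains no line $A$. The isomorphism $(\tau,u,v)\mapsto(f(\tau),v,u)$ onto $P(f^{-1})$ shows that $S$ contains no line $B$ either.

We may therefore view $S$ as a set of triples $(\lambda,y,z)$. For a polynomial $G$ of degree at most $q-1$,
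\[
\sum_SG=\sum_{\tau,u,v}a(\tau,u,v)\sum_\lambda G\big(\lambda,\ u+\lambda\tau,\ v+\lambda f(\tau)\big)=0,
\]
because the inner sum depends only on $\tau$ by (F1), and $a$ sums to zero on each line $A$. By (F3), $S$ lies on $q/2+1$ affine lines in the $z$-direction, with two points on each. So $q/2+1\le q-1$ planes cover all points of $S$ but one, and miss that one. Taking $G$ to be the product of their equations gives a contradiction.

This proves (6) and completes the proof of Theorem~\ref{known}.\qed

\begin{thebibliography}{99}
\bibitem{BS} B. Bagchi and N. S. N. Sastry, Codes associated with generalized polygons, \emph{Geom. Dedicata} 27 (1988), 1--8.
\bibitem{BV1} S. Busch and H. Van Maldeghem, A characterization of lines in finite Lie incidence geometries of classical type, arXiv:2408.02413.
\bibitem{BV2} S. Busch and H. Van Maldeghem, Lines and opposition in Lie incidence geometries of exceptional type, arXiv:2602.01110.
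\bibitem{CP} I. Cardinali and S. E. Payne, \emph{$q$-Clan Geometries in Characteristic 2}, Birkh\"auser, 2007.
\bibitem{Kn} N. Knarr, A geometric construction of generalized quadrangles from polar spaces of rank three, \emph{Results Math.} 21 (1992), 332--344.
\bibitem{LV} M. Lavrauw and G. Van de Voorde, Locally repairable codes with high availability based on generalised quadrangles, arXiv:1912.06372.
\bibitem{Pa} S. E. Payne, Hyperovals and generalized quadrangles, in \emph{Finite Geometries (Winnipeg, 1984)}, Dekker, 1985.
\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, 2nd ed., European Mathematical Society, 2009.
\bibitem{PV} S. Petit and G. Van de Voorde, On certain blocking sets and the minimum weight of the code of generalised polygons, arXiv:2511.07697.
\bibitem{Ro} M. A. Ronan, A geometric characterization of Moufang hexagons, \emph{Invent. Math.} 57 (1980), 227--262.
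\bibitem{TT} J. A. Thas and K. Thas, Subquadrangles of order $s$ of generalized quadrangles of order $(s,s^2)$, \emph{Innov. Incidence Geom.} 10 (2009), 133--145.
\bibitem{VM} H. Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.
\end{thebibliography}

\end{document}
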